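\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\da{{\mathfrak a}}
\def\db{{\mathfrak b}}
\def\dc{{\mathfrak c}}
\def\dd{{\mathfrak d}}
\def\dl{{\mathfrak l}}
\def\dU{{\mathfrak U}}
\def\dsl{{\mathfrak{sl}}}
\def\dgl{{\mathfrak{gl}}}
\def\bC{{\mathbb C}}
\def\bN{{\mathbb N}}
\def\bR{{\mathbb R}}
\def\bZ{{\mathbb Z}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cH{{\mathcal H}}
\def\cO{{\mathcal O}}
\def\cS{{\mathcal S}}
\def\ot{\otimes}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\ord}{ord}

\title[Differential operators between arbitrary tensor fields]{Injective summands and projective quantizations of differential operators between arbitrary tensor fields}
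\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The projective Lie algebra $\dsl_{m+1}$ acts on the differential operators between any two tensor field modules over $\bR^m$. Conley and Grantcharov decomposed the resulting module when the domain consists of tensor densities. We treat all pairs of irreducible tensor types and prove three results. First, we decompose the module into indecomposables, with all multiplicities. It is injective in the parabolic category $\cO$ apart from an explicit finite sum of co-Verma modules. Second, we list the pairs for which it has no projective quantization, exactly one, or more than one. Third, we compute the dimension of the space of projectively invariant $n$-linear operators between arbitrary tensor fields, for all $n$ and all weights.

\medskip\noindent
{\sc 2020 Mathematics Subject Classifications:} 17B10, 17B66
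\end{abstract}

\maketitle

\section{Introduction} \label{Intro}

Tensor fields on $\bR^m$ give a geometric model of the $\dgl_m$-parabolic co-Verma modules of $\dsl_{m+1}$. The differential operators between two tensor field modules are filtered by order, with layers that are again tensor field modules. In this paper we determine how these layers are glued together under $\dsl_{m+1}$, for an arbitrary domain and an arbitrary range.

Conley and Grantcharov \cite{CG17} solved this problem when the domain is a tensor density module. There each infinitesimal character occurs in at most two of the co-Verma modules making up the symbols. Their main theorem, Theorem~4.3 of \cite{CG17}, decides whether two such co-Verma modules form a direct sum or an indecomposable injective object of the parabolic category $\cO$. It is proved by computing the Jordan form of the Casimir operator. For a general domain the symbols are no longer multiplicity-free, and a single infinitesimal character can be carried by many co-Verma modules. The need to understand arbitrary domains and ranges is explained in the survey \cite{Co09}.

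Our main result, Theorem~\ref{Decomp}, removes the hypothesis on the domain. The module of differential operators is injective, with multiplicities given by branching to $\dgl_m$, except in one situation. This occurs when the domain is the $j^{\rm th}$ term of the Bernstein-Gelfand-Gelfand (BGG) resolution of a finite dimensional module $L(\mu)$, the range is the $i^{\rm th}$ term of that of $L(\nu)$, and $i > j$. Then each irreducible summand of $L(\mu)^* \ot L(\nu)$ causes exactly one injective to break into its two co-Verma constituents.

The proof does not use the Casimir operator. In Section~\ref{Functor} we regard differential operators into a fixed range as an exact functor of the domain, and we allow the domain to be any object of $\cO$. This functor is the right adjoint of the tensor product. Such adjoints were studied by K\aa hrstr\"om \cite{Ka10}, who showed that they produce injective modules from tilting modules. Earlier, Joseph \cite{Jo03} proved injectivity for the differential operators on a simple scalar generalized Verma module. Section~\ref{Functor} adapts these ideas. The new step is in Section~\ref{Shifting}, where we move along the two BGG resolutions by dimension shifting and so isolate the non-injective part. One splitting argument there has an analogue in Murakami's decomposition of the tensor product of two Verma modules of $\dsl_2$ \cite{Mu24}.

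The decomposition has an application to \emph{projective quantizations}, the invariant splittings of the order filtration \cite{CMZ97, LO99}. For arbitrary tensor fields these exist and are unique at generic weights \cite{Ha07, MR07, CS10}. Michel \cite{Mi12} proved that unique existence fails exactly when there is an invariant operator between symbols of different orders. He also raised the problem of finding the pairs of irreducible bundles for which a quantization exists without being unique. In the projective case the answer was known when both bundles are line bundles \cite{Le00}, and more generally when the domain is one \cite{CG17}. Theorem~\ref{PQ} solves the problem for all pairs. The answer is a short list of conditions on two Young diagrams and two density weights.

A second application is Theorem~\ref{Multi}, which counts the invariant $n$-linear operators between arbitrary tensor fields. For $n = 2$, Kroeske \cite{Kr08} constructed such operators away from a set of excluded weights. For $m = 1$ the jump in dimension at singular weights is known: see \cite{KP16, Mu24} for $n = 2$ and \cite{Mt26} for general $n$. Our formula holds for all $m$, $n$, and weights. We work throughout on flat projective space; the curved and conformal problems are not addressed.

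Sections~\ref{SL} and~\ref{TF} contain background on $\dsl_{m+1}$ and on differential operators, and Section~\ref{Results} states the results. Sections~\ref{Functor} and~\ref{Shifting} contain the homological arguments, Section~\ref{Mult} analyzes the multiplicities, and Section~\ref{Proofs} assembles the proofs.

\section{Properties of $\dsl_{m+1}$} \label{SL}

We fix $m \ge 1$ and write $\bN = \{0, 1, 2, \ldots\}$. The direct sum of $a$ copies of a module $X$ is written $a X$, and $[X : L]$ is the multiplicity of $L$ as a composition factor of $X$.

\subsection{The projective subalgebra}

Let $\bC[x] := \bC[x_1, \ldots, x_m]$, $\partial_i := \partial / \partial x_i$, and $\cE := \sum_i x_i \partial_i$. The projective algebra is $\da := \dc \oplus \dl \oplus \dd \simeq \dsl_{m+1}$, where
\[
 \dc := \Span_\bC \{\partial_i\}, \qquad
 \dl := \Span_\bC \{x_i \partial_j\} \simeq \dgl_m, \qquad
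 \dd := \Span_\bC \{x_i \cE\}.
\]
Its affine subalgebra $\db := \dl \oplus \dc$ is parabolic.

Our conventions are those of \cite{CG17}. A weight is a vector $\lambda = (\lambda_0, \ldots, \lambda_m)$ with sum zero, whose value on $x_t \partial_t$ is $\lambda_t$. The positive root vectors are the $\partial_i$ and the $x_i \partial_j$ with $i < j$. Put
\[
 \Lambda := \{\lambda : \lambda_t - \lambda_{t+1} \in \bN \text{ for } 1 \le t < m\}, \qquad
 \Lambda^+ := \{\lambda \in \Lambda : \lambda_0 - \lambda_1 \in \bN\}.
\]
For $\lambda \in \Lambda$, let $L_\dl(\lambda)$ be the irreducible $\dl$-module of highest weight $(\lambda_1, \ldots, \lambda_m)$. On it $\cE$ acts by $-\lambda_0$. The one-dimensional $\dl$-module of weight $(\gamma, \ldots, \gamma)$ is denoted by $\bC_\gamma$. For $\mu \in \Lambda^+$ and $0 \le i \le m$, put
\begin{equation} \label{bracket}
 \mu[i] := (\mu_i - i,\, \mu_0 + 1, \ldots, \mu_{i-1} + 1,\, \mu_{i+1}, \ldots, \mu_m).
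\end{equation}
Every regular integral element of $\Lambda$ is $\mu[i]$ for a unique pair $(\mu, i)$, and $\mu[0] = \mu$.

\subsection{The category $\cO$}

Let $\cO$ be the category of finitely generated, locally $\db$-finite weight modules of $\da$. For $\lambda \in \Lambda$, let $M(\lambda) := \dU(\da) \ot_{\dU(\db)} L_\dl(\lambda)$ be the parabolic Verma module and $L(\lambda)$ its simple quotient. Let $\cF(\lambda)$ be the co-Verma module dual to $M(\lambda)$. It has socle $L(\lambda)$. Let $I(\lambda)$ be the injective envelope of $L(\lambda)$ in $\cO$.

We use the following facts from Chapter~9 of \cite{Hum08}. Objects of $\cO$ have finite length, and each infinitesimal character belongs to only finitely many simple objects. There are enough projectives and injectives, and the projectives have filtrations by parabolic Verma modules, called \emph{Verma flags}. Tensoring with a finite dimensional module preserves both projectives and injectives. The next proposition is also known: see \cite{RC80} and Section~2.3 of \cite{CG17}.

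\begin{prop} \label{Blocks}
\begin{enumerate}
\item[(i)] If $\lambda \in \Lambda$ is not regular integral, then $M(\lambda)$, $\cF(\lambda)$, and $I(\lambda)$ are all isomorphic to $L(\lambda)$, and this module is projective.

\item[(ii)] Let $\mu \in \Lambda^+$. Then $M(\mu[m]) \simeq \cF(\mu[m]) \simeq L(\mu[m])$, and for $0 \le i < m$ there are exact sequences
\begin{align}
 & 0 \to L(\mu[i+1]) \to M(\mu[i]) \to L(\mu[i]) \to 0, \label{Mseq} \\
 & 0 \to L(\mu[i]) \to \cF(\mu[i]) \to L(\mu[i+1]) \to 0. \label{Fseq}
\end{align}

\item[(iii)] Let $\mu \in \Lambda^+$. Then $I(\mu) \simeq \cF(\mu)$. For $1 \le i \le m$, $I(\mu[i])$ is projective and there is a non-split exact sequence
\begin{equation} \label{Iseq}
 0 \to \cF(\mu[i]) \to I(\mu[i]) \to \cF(\mu[i-1]) \to 0.
\end{equation}
\end{enumerate}
\end{prop}

\begin{lemma} \label{HomExt}
\begin{enumerate}
\item[(i)] The space $\Hom_\da(\cF(\kappa), \cF(\kappa'))$ has dimension $1$ if $\kappa = \kappa'$, or if $(\kappa, \kappa') = (\eta[s-1], \eta[s])$ for some $\eta \in \Lambda^+$ and $1 \le s \le m$. Otherwise it is zero.

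\item[(ii)] $\Ext^1_\cO(\cF(\eta[s]), \cF(\eta'[s-1])) = 0$ for $\eta, \eta' \in \Lambda^+$ and $1 \le s \le m$.

\item[(iii)] The classes of the $I(\kappa)$ in the Grothendieck group of $\cO$ are linearly independent.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\cF(\kappa') \subseteq I(\kappa')$, the dimension in~(i) is at most $[\cF(\kappa) : L(\kappa')]$. This bound is attained by the identity and by $\cF(\eta[s-1]) \to L(\eta[s]) \to \cF(\eta[s])$.

In~(ii), the second argument is injective if $s = 1$. If $s > 1$, (\ref{Iseq}) shows that the group is a quotient of $\Hom_\da(\cF(\eta[s]), \cF(\eta'[s-2]))$, which is zero by~(i).

For~(iii), the classes of the $I(\kappa)$ are unitriangular in those of the $\cF(\kappa)$ by~(\ref{Iseq}), and these are unitriangular in those of the $L(\kappa)$ by~(\ref{Fseq}).
\end{proof}

The $\Ext$ formula displayed in Section~2.3 of \cite{CG17} has its arguments in the order opposite to that required by~(\ref{Iseq}). We do not use that formula.

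We call an $\da$-module \emph{admissible} if it is the direct sum of its generalized infinitesimal character submodules and each of these lies in $\cO$. It is called \emph{injective} or \emph{projective} if each of these submodules is so in $\cO$. A tensor product of finitely many objects of $\cO$ is admissible, because it is locally $\db$-finite and has finite dimensional weight spaces.

\subsection{Tensor products}

As an $\dl$-module, $\cF(\kappa) \simeq \bC[x] \ot L_\dl(\kappa)$. By Pieri's rule it is multiplicity-free, and its $\dl$-highest weights are the $(w_1, \ldots, w_m)$ with $w_t - \kappa_t \in \bZ$ and
\begin{equation} \label{Pieri}
 w_1 \ge \kappa_1 \ge w_2 \ge \kappa_2 \ge \cdots \ge w_m \ge \kappa_m.
\end{equation}
This describes $L(\kappa)$ if $\kappa$ is not regular integral. The following standard lemma describes the other simple modules.

\begin{lemma} \label{Types}
Let $\eta \in \Lambda^+$ and $0 \le s \le m$, and put $\eta_{-1} := \infty$. Under $\dl$, $L(\eta[s])$ is multiplicity-free. Its highest weights are the $(w_1, \ldots, w_m)$ with $w_t - \eta_0 \in \bZ$ and
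\[
 \eta_{t-2} \ge w_t - 1 \ge \eta_{t-1} \quad (1 \le t \le s), \qquad
 \eta_{t-1} \ge w_t \ge \eta_t \quad (s < t \le m).
\]
\end{lemma}

\begin{proof}
Call this set of weights $W_s$. For $\kappa = \eta[m]$, (\ref{Pieri}) defines $W_m$. For $\kappa = \eta[s]$ with $s < m$, it defines the disjoint union of $W_s$ and $W_{s+1}$, the two parts being $w_{s+1} \le \eta_s$ and $w_{s+1} > \eta_s$. Now use~(\ref{Fseq}) and descending induction on~$s$.
\end{proof}

For a partition $u$, we write $|u|$ for its size and $\ell(u)$ for its number of non-zero parts. If $\ell(u) \le m$, then $V_u$ is the irreducible $\dl$-module of highest weight $u$. The Littlewood-Richardson coefficients are denoted by $c^u_{\alpha \alpha'}$; see \cite{Fu97}.

\begin{lemma} \label{LR}
Let $\alpha$ and $\alpha'$ be partitions of lengths $\ell$ and $\ell'$.
\begin{enumerate}
\item[(i)] If $c^u_{\alpha \alpha'} \ne 0$, then $|u| = |\alpha| + |\alpha'|$, $\ell(u) \le \ell + \ell'$, and $u_1 \le \alpha_1 + \alpha'_1$.

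\item[(ii)] If $\max\{\ell, \ell'\} \le p \le \ell + \ell'$, there is a $u$ of length $p$ with $c^u_{\alpha \alpha'} \ne 0$. If $p < \ell + \ell'$, it may be chosen with $u_1 = \alpha_1 + \alpha'_1$.

\item[(iii)] If $\ell(u) = \ell + \ell'$, then $c^u_{\alpha \alpha'}$ is unchanged when the first column is deleted from each of $\alpha$, $\alpha'$, and $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part~(i) is standard. For~(ii), put $h := \ell + \ell' - p$, and delete the first $h$ rows of $\alpha$ and $\alpha'$ to get $\beta$ and $\beta'$. Let $v$ consist of all the parts of $\beta$ and $\beta'$. Its transpose is the sum of their transposes, so $c^v_{\beta \beta'} = 1$. Put $u := (\alpha_1 + \alpha'_1, \ldots, \alpha_h + \alpha'_h, v)$. Take the Littlewood-Richardson tableau of shape $v / \beta$ and content $\beta'$, add $h$ to its entries, and fill row $t$ of $u / \alpha$ with $t$'s for $t \le h$. The result is a Littlewood-Richardson tableau of shape $u / \alpha$ and content $\alpha'$.

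For~(iii), regard $c^u_{\alpha \alpha'}$ as a branching multiplicity from $\dgl_{\ell + \ell'}$ to $\dgl_\ell \oplus \dgl_{\ell'}$, and twist by the inverse of the determinant.
\end{proof}

\section{Tensor fields and differential operators} \label{TF}

\subsection{Tensor fields}

If $(\phi, V)$ is a finite dimensional semisimple $\dl$-module, the \emph{tensor field module} $\cF(V)$ is $\bC[x] \ot V$, on which a vector field $X = \sum_j X_j \partial_j$ acts by $X + \sum_{i,j} (\partial_i X_j)\, \phi(x_i \partial_j)$. The $\cF(\bC_\gamma)$ are the \emph{tensor density modules}.

Under $\da$, $\cF(L_\dl(\lambda))$ is the co-Verma module $\cF(\lambda)$; see Section~3.1 of \cite{CG17}. The module $\cF(V)$ is coinduced from $\dl \oplus \dd$, so it satisfies Frobenius reciprocity: for any weight module $X$, evaluation at $x = 0$ gives a natural isomorphism
\begin{equation} \label{Frob}
 \Hom_\da(X, \cF(V)) \simeq \Hom_\dl(X / \dd X, V).
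\end{equation}

\subsection{Differential operators}

Fix $\lambda, \lambda' \in \Lambda$, and put $V := L_\dl(\lambda)$ and $V' := L_\dl(\lambda')$. Let $\cD = \cD(\lambda, \lambda')$ be the $\da$-submodule of $\Hom_\bC(\cF(\lambda), \cF(\lambda'))$ consisting of the finite sums
\[
 T = \sum_{J \in \bN^m} T_J(x)\, \partial^J, \qquad T_J \in \bC[x] \ot \Hom(V, V').
\]
The element $\partial_i$ of $\da$ acts on $T$ by differentiating its coefficients. The element $\cE$ acts on a term whose coefficient $T_J$ is homogeneous of degree $h$ by the scalar
\begin{equation} \label{Euler}
 h - |J| + \lambda_0 - \lambda'_0.
\end{equation}

The operators of order at most $k$ form a submodule $\cD^k$. The \emph{symbol module} $\cS^k$ is defined by the exact sequence
\begin{equation} \label{Symb}
 0 \to \cD^{k-1} \to \cD^k \to \cS^k \to 0.
\end{equation}
It is the tensor field module $\cF(S^k(\dc) \ot V^* \ot V')$, so $\cD^k$ lies in $\cO$. By~(\ref{Euler}), $\cF(\kappa)$ can be a summand of $\cS^k$ only if $k$ is equal to
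\[
 \ord(\kappa) := \kappa_0 + \lambda_0 - \lambda'_0.
\]
Note that $\ord(\eta[s-1]) - \ord(\eta[s]) = \eta_{s-1} - \eta_s + 1 > 0$ for $\eta \in \Lambda^+$.

\medskip\noindent
{\bf Definition.} \emph{A \emph{projective quantization} of $\cD$ is a choice of $\da$-splitting of~(\ref{Symb}) for every $k$. We call $\cD$ \emph{resonant} unless it has exactly one projective quantization.}

\section{Main results} \label{Results}

The weights $\lambda, \lambda' \in \Lambda$ are arbitrary throughout this section.

\subsection{The $\da$-decomposition of $\cD(\lambda, \lambda')$}

For $\kappa \in \Lambda$, define
\[
 b(\kappa) := \dim \Hom_\dl \bigl( L(\kappa),\, V^* \ot V' \bigr).
\]
By~(\ref{Pieri}) and Lemma~\ref{Types}, this is an explicit finite sum of Littlewood-Richardson coefficients of $\dgl_m$.

\medskip\noindent
{\bf Definition.} \emph{The pair $(\lambda, \lambda')$ is \emph{exceptional} if $\lambda = \mu[j]$ and $\lambda' = \nu[i]$ for some $\mu, \nu \in \Lambda^+$ and $i > j$. In this case we put $r := i - j$ and}
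\[
 c(\eta) := [L(\eta) \ot L(\mu) : L(\nu)], \qquad \eta \in \Lambda^+.
\]

The function $c$ has finite non-empty support, since it lists the summands of $L(\mu)^* \ot L(\nu)$. Define $a(\kappa)$ for $\kappa \in \Lambda$ by
\[
 a(\eta[r]) := b(\eta[r]) - c(\eta) \quad \text{if $(\lambda, \lambda')$ is exceptional and $\eta \in \Lambda^+$,}
\]
and by $a(\kappa) := b(\kappa)$ in all other cases.

\begin{thm} \label{Decomp}
\begin{enumerate}
\item[(i)] If $(\lambda, \lambda')$ is not exceptional, then
\[
 \cD(\lambda, \lambda') \simeq \bigoplus_{\kappa \in \Lambda} b(\kappa)\, I(\kappa).
\]

\item[(ii)] If $(\lambda, \lambda')$ is exceptional, then all the $a(\kappa)$ are non-negative, and
\[
 \cD(\lambda, \lambda') \simeq \bigoplus_{\kappa \in \Lambda} a(\kappa)\, I(\kappa)
 \ \oplus\ \bigoplus_{\eta \in \Lambda^+} c(\eta) \bigl( \cF(\eta[r-1]) \oplus \cF(\eta[r]) \bigr).
\]
\end{enumerate}
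In particular, $\cD(\lambda, \lambda')$ is injective if and only if $(\lambda, \lambda')$ is not exceptional.
\end{thm}

The order filtration can be read off from this decomposition.

\begin{cor} \label{Order}
\begin{enumerate}
\item[(i)] $\cD^k$ is the direct sum of its intersections with the indecomposable summands in Theorem~\ref{Decomp}. It contains a summand $\cF(\kappa)$ if $k \ge \ord(\kappa)$, and meets it in zero otherwise. For $s \ge 1$, it meets a summand $I(\eta[s])$ in
\[
 \begin{cases}
 I(\eta[s]) & \text{if } k \ge \ord(\eta[s-1]), \\
 \cF(\eta[s]) & \text{if } \ord(\eta[s-1]) > k \ge \ord(\eta[s]), \\
 0 & \text{if } \ord(\eta[s]) > k.
 \end{cases}
\]

\item[(ii)] The sequence~(\ref{Symb}) splits under $\da$ if and only if $a(\eta[s]) = 0$ for all $\eta \in \Lambda^+$ and $1 \le s \le m$ such that $\ord(\eta[s-1]) = k$.
\end{enumerate}
\end{cor}

\begin{remark}
Suppose that $V = \bC_\gamma$. Then $b(\kappa) \le 1$ for all $\kappa$. In an exceptional pair, $j = 0$ and $L(\mu)$ is the symmetric power of degree $-(m+1)\gamma$ of the standard module. When $b(\eta[r]) = 1$, Pieri's rule gives $c(\eta) = 1$ exactly for
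\[
 \ord(\eta[r]) \le -(m+1)\gamma < \ord(\eta[r-1]).
\]
This is the splitting condition in Theorem~4.3(ii) of \cite{CG17}.
\end{remark}

\begin{remark}
For other domains, split and non-split pairs can share an infinitesimal character. Take $m = 2$, $\mu = \nu = (1, 0, -1)$, $j = 0$, and $i = 1$, so that the domain is the module of vector fields. Here $V^* \ot V'$ has highest weights $(3, -1)$ and $(2, 0)$. For $\eta = (1, 1, -2)$ we find $b(\eta[1]) = 2$, $b(\eta) = b(\eta[2]) = 0$, and $c(\eta) = 1$. The corresponding part of $\cD$ is $I(\eta[1]) \oplus \cF(\eta) \oplus \cF(\eta[1])$.
\end{remark}

\subsection{Projective quantizations} \label{PQsec}

There are unique partitions $\alpha$ and $\alpha'$ with fewer than $m$ parts, and unique $\gamma, \gamma' \in \bC$, such that
\[
 V \simeq V_\alpha \ot \bC_\gamma, \qquad (V')^* \ot \bC_1 \simeq V_{\alpha'} \ot \bC_{\gamma'}.
\]
Thus $\alpha'$ and $\gamma'$ describe the domain of the formal adjoint of an element of $\cD$. Put $\ell := \ell(\alpha)$, $\ell' := \ell(\alpha')$, and
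\[
 e := \ell - |\alpha| - (m+1)\gamma, \qquad e' := \ell' - |\alpha'| - (m+1)\gamma'.
\]
Let $z$ and $z'$ be the numbers of parts equal to $1$ in $\alpha$ and $\alpha'$, respectively.

\begin{thm} \label{PQ}
\begin{enumerate}
\item[(i)] $\cD(\lambda, \lambda')$ is resonant if and only if
\begin{equation} \label{Res}
 e + e' \in \bZ \quad \text{and} \quad e + e' \ge \max\{0,\, \ell + \ell' - m + 1\}.
\end{equation}

\item[(ii)] A resonant $\cD(\lambda, \lambda')$ has a projective quantization if and only if $\ell + \ell' < m$ and one of the following holds. It then has a continuous family of them.
\begin{enumerate}
\item[(a)] $e = e' = 0$.
\item[(b)] $\ell = 0 < \ell'$, $e' = 0$, and $e \in \{1, \ldots, \max\{1, z'\}\}$.
\item[(c)] $\ell' = 0 < \ell$, $e = 0$, and $e' \in \{1, \ldots, \max\{1, z\}\}$.
\item[(d)] $\ell = \ell' = 0$, $e, e' \in \bN$, and $|e - e'| \le 1$.
\end{enumerate}
\end{enumerate}
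\end{thm}

If neither $V$ nor $V'$ is one-dimensional, only~(a) can occur. So for two non-empty Young diagrams there is exactly one pair of density weights admitting multiple quantizations if $\ell + \ell' < m$, and there is none otherwise. For example, the operators from $j$-forms to $i$-forms with $i > j$ fall under~(a).

\subsection{Invariant multilinear operators}

Let $\lambda^1, \ldots, \lambda^n \in \Lambda$, and put $V_t := L_\dl(\lambda^t)$. Every $\da$-map from $\cF(\lambda^1) \ot \cdots \ot \cF(\lambda^n)$ to $\cF(\lambda')$ is an $n$-linear differential operator. Indeed, it commutes with translations, and its value at $0$ factors through a single eigenspace of $\cE$.

\begin{thm} \label{Multi}
The space $\Hom_\da(\cF(\lambda^1) \ot \cdots \ot \cF(\lambda^n), \cF(\lambda'))$ has dimension
\[
 \dim \Hom_\dl \bigl( \bC[x]^{\ot (n-1)} \ot V_1 \ot \cdots \ot V_n,\, V' \bigr) + \varepsilon.
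\]
Here $\varepsilon = 0$ unless all $n + 1$ weights are regular integral. If $\lambda^t = \mu^t[j_t]$ and $\lambda' = \nu[i]$ with $\mu^t, \nu \in \Lambda^+$, then
\[
 \varepsilon = \binom{n-1}{i - j_1 - \cdots - j_n - 1} \bigl[ L(\mu^1) \ot \cdots \ot L(\mu^n) : L(\nu) \bigr].
\]
\end{thm}

The binomial coefficient is zero if its lower entry is negative. For $m = 1$ and $n = 2$, the condition $\varepsilon \ne 0$ is the multiplicity-two condition in Theorem~9.1 of \cite{KP16}.

\section{The differential operator functor} \label{Functor}

Fix the range $\cF(\lambda')$. For $Y$ in $\cO$, let $\cH(Y)$ be the sum of all the submodules of $\Hom_\bC(Y, \cF(\lambda'))$ that lie in $\cO$. Then $\cH$ is a contravariant functor. Since $\cO$ is closed under quotients, for admissible $X$ we have a natural isomorphism
\begin{equation} \label{Adj}
 \Hom_\da(X, \cH(Y)) \simeq \Hom_\da(X \ot Y, \cF(\lambda')).
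\end{equation}
If $Y$ is finite dimensional, then $\cH(Y) = Y^* \ot \cF(\lambda')$.

\begin{lemma} \label{HisD}
$\cH(\cF(\lambda)) = \cD(\lambda, \lambda')$.
\end{lemma}

\begin{proof}
Each $\cD^k$ lies in $\cO$, so $\cD \subseteq \cH(\cF(\lambda))$. Conversely, every linear map $T$ from $\cF(\lambda)$ to $\cF(\lambda')$ has a unique expansion as a possibly infinite series $\sum_J T_J(x)\, \partial^J$ with polynomial coefficients, and $\dc$ and $\cE$ act on it term by term. Suppose that $T$ is an $\cE$-eigenvector in $\cH(\cF(\lambda))$. It is killed by all sufficiently long products of elements of $\dc$, so the degrees of the $T_J$ are bounded. By~(\ref{Euler}), $\deg T_J - |J|$ is the same for all non-zero $T_J$. Hence the series is finite.
\end{proof}

\begin{lemma} \label{Free}
Let $Y \in \cO$ have a Verma flag, and let $Y_0$ be an $\dl$-invariant complement of $\dd Y$ in $Y$. Let $X$ be a tensor product of finitely many objects of $\cO$. Then, naturally in $X$,
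\[
 \Hom_\da(X \ot Y, \cF(\lambda')) \simeq \Hom_\dl(X \ot Y_0, V').
\]
These spaces are finite dimensional, and they form an exact functor of $X \in \cO$.
\end{lemma}

\begin{proof}
The module $Y$ is free over $\dU(\dd)$ on the finite dimensional space $Y_0$. By the tensor identity, $X \ot Y$ is free over $\dU(\dd)$ on $X \ot Y_0$. Thus $X \ot Y_0$ maps isomorphically onto $(X \ot Y) / \dd (X \ot Y)$, and~(\ref{Frob}) applies. The last sentence holds because $X \ot Y_0$ is $\dl$-semisimple with finite dimensional weight spaces.
\end{proof}

\begin{prop} \label{Hprops}
\begin{enumerate}
\item[(i)] $\cH$ is an exact functor from $\cO$ to admissible modules.

\item[(ii)] $\cH(Y)$ is injective if $Y$ has a Verma flag, or if $\cF(\lambda')$ is injective.

\item[(iii)] $\cH(M(\lambda)) \simeq \bigoplus_\kappa b(\kappa)\, I(\kappa)$, and this module has the same composition multiplicities as $\cD(\lambda, \lambda')$.
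\end{enumerate}
\end{prop}

\begin{proof}
As a sum of objects of $\cO$, $\cH(Y)$ is the direct sum of its generalized infinitesimal character submodules. Fix an infinitesimal character $\chi$, and let $P$ be the sum of the projective covers of the finitely many simple objects having it. Apply~(\ref{Adj}), and then Lemma~\ref{Free} with $P$ as the module having a Verma flag:
\[
 \Hom_\da(P, \cH(Y)) \simeq \Hom_\dl(Y \ot P_0, V').
\]
The dimension of this space is finite, and it bounds the length of every finitely generated submodule of the $\chi$-part of $\cH(Y)$. So that part lies in $\cO$. The right side is exact in $Y$, and $\Hom_\da(P, -)$ detects exactness on the $\chi$-part of $\cO$. This proves~(i).

For~(ii), by~(\ref{Adj}) we must show that $\Hom_\da(X \ot Y, \cF(\lambda'))$ is an exact functor of $X \in \cO$. In the first case this is Lemma~\ref{Free}. In the second it holds because $X \ot Y$ is admissible and projection to an infinitesimal character is exact.

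By~(ii), $\cH(M(\lambda))$ is a direct sum of modules $I(\kappa)$. The multiplicity of $I(\kappa)$ is
\[
 \dim \Hom_\da \bigl( L(\kappa), \cH(M(\lambda)) \bigr) = \dim \Hom_\dl(L(\kappa) \ot V, V') = b(\kappa).
\]
Finally, $M(\lambda)$ and $\cF(\lambda)$ have the same composition factors, so the last claim follows from~(i) and Lemma~\ref{HisD}.
\end{proof}

\section{The non-injective summands} \label{Shifting}

In this section we fix $\mu, \nu \in \Lambda^+$ and put $c(\eta) := [L(\eta) \ot L(\mu) : L(\nu)]$. Define
\[
 \Phi_s := \bigoplus_{\eta \in \Lambda^+} c(\eta)\, \cF(\eta[s]) \quad (0 \le s \le m), \qquad
 \Phi_s := 0 \quad (s < 0).
\]

\begin{lemma} \label{Shift}
Let $0 \to A \to Q \to B \to 0$ be an exact sequence of admissible modules.
\begin{enumerate}
\item[(i)] Suppose that $Q$ is injective and $A \simeq Q_1 \oplus \Phi_{s_1} \oplus \cdots \oplus \Phi_{s_t}$ with $Q_1$ injective. Then $B \simeq Q_2 \oplus \Phi_{s_1 - 1} \oplus \cdots \oplus \Phi_{s_t - 1}$ with $Q_2$ injective.

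\item[(ii)] Suppose that $Q$ is projective and injective, and $B \simeq P_1 \oplus \Phi_s$ with $P_1$ projective and $0 \le s < m$. Then $A \simeq P_2 \oplus \Phi_{s+1}$ with $P_2$ projective and injective.
\end{enumerate}
\end{lemma}

\begin{proof}
We may treat one infinitesimal character at a time. In~(i), $Q$ is the direct sum of an injective envelope of $A$ and a module $Q_2$. The injective envelope of $\cF(\eta[s])$ is $I(\eta[s])$. By Proposition~\ref{Blocks}(iii), its cokernel is $\cF(\eta[s-1])$ if $s \ge 1$ and zero if $s = 0$.

Dually, in~(ii) $Q$ is the direct sum of a projective cover of $B$ and a submodule $P_2$ of $A$. The map $I(\eta[s+1]) \to \cF(\eta[s])$ in~(\ref{Iseq}) is a projective cover, because its domain is an indecomposable projective. Its kernel is $\cF(\eta[s+1])$.
\end{proof}

We first move the range along its BGG resolution, keeping the domain finite dimensional.

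\begin{lemma} \label{Range}
For $0 \le i \le m$, $L(\mu)^* \ot \cF(\nu[i]) \simeq P \oplus \Phi_i$, where $P$ is projective and injective.
\end{lemma}

\begin{proof}
For $i = 0$ the module is injective, because $\cF(\nu)$ is. For $\eta \in \Lambda^+$, the multiplicity of $I(\eta) \simeq \cF(\eta)$ in it is
\[
 \dim \Hom_\da(L(\eta) \ot L(\mu), \cF(\nu)) = c(\eta),
\]
since $L(\eta) \ot L(\mu)$ is semisimple and $\cF(\nu)$ has socle $L(\nu)$. By Proposition~\ref{Blocks}, all the other indecomposable injectives are projective. This settles the case $i = 0$.

For $i \ge 1$, tensor the sequence~(\ref{Iseq}) for $\nu[i]$ with $L(\mu)^*$. The middle term remains projective and injective, so Lemma~\ref{Shift}(ii) gives the result by induction.
\end{proof}

Next we move the domain.

\begin{prop} \label{Domain}
For $0 \le i, j \le m$, there is an injective module $Q$ such that
\[
 \cD(\mu[j], \nu[i]) \simeq Q \oplus \Phi_{i-j} \oplus \Phi_{i-j-1}.
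\]
\end{prop}

\begin{proof}
Take $\lambda' = \nu[i]$ in the definition of $\cH$. By Lemma~\ref{Range}, $\cH(L(\mu)) \simeq P \oplus \Phi_i$. Applying $\cH$ to~(\ref{Mseq}) gives an exact sequence
\[
 0 \to \cH(L(\mu)) \to \cH(M(\mu)) \to \cH(L(\mu[1])) \to 0.
\]
Its middle term is injective, so Lemma~\ref{Shift}(i) gives $\cH(L(\mu[1])) \simeq Q' \oplus \Phi_{i-1}$ with $Q'$ injective. Applying $\cH$ to~(\ref{Fseq}) now gives
\[
 0 \to Q' \oplus \Phi_{i-1} \to \cD(\mu, \nu[i]) \to P \oplus \Phi_i \to 0.
\]
This sequence splits, because $Q'$ is injective, $P$ is projective, and $\Ext^1_\cO(\Phi_i, \Phi_{i-1}) = 0$ by Lemma~\ref{HomExt}(ii). Since $P$ is also injective, the case $j = 0$ is proved.

For $j \ge 1$, apply $\cH$ to the sequence~(\ref{Iseq}) for $\mu[j]$:
\[
 0 \to \cD(\mu[j-1], \nu[i]) \to \cH(I(\mu[j])) \to \cD(\mu[j], \nu[i]) \to 0.
\]
The module $I(\mu[j])$ is projective, so it has a Verma flag, and so the middle term is injective. Lemma~\ref{Shift}(i) completes the induction on~$j$.
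\end{proof}

\section{The multiplicities} \label{Mult}

Here we determine when the numbers $b(\eta[s])$ with $s \ge 1$ all vanish, and when the numbers $a(\eta[s])$ with $s \ge 1$ all vanish. We use the notation of Section~\ref{PQsec}, and we put
\[
 q := \ell + \ell', \qquad p^* := \min\{q, m-1\}, \qquad N := -(m+1)(\gamma + \gamma').
\]
Then $N = |\alpha| + |\alpha'| + e + e' - q$. Partitions labelling $\dl$-modules, such as $\alpha$ and $u$, are indexed by $1, \ldots, m$. Those labelling $\da$-modules are indexed by $0, \ldots, m$.

\subsection{Interlacing} \label{Inter}

To each $\eta \in \Lambda^+$ attach the vector $\zeta = (\zeta_0, \ldots, \zeta_m)$ given by
\[
 \zeta_t := -\gamma - \gamma' - \eta_{m-t}.
\]
Its entries have sum $N$. Every partition of $N$ with at most $m+1$ parts arises from a unique $\eta$.

Let $U$ be the set of partitions $u$ with $\ell(u) \le m$ and $c^u_{\alpha \alpha'} \ne 0$. For $u \in U$ and $0 \le p < m$, write $u \prec_p \zeta$ if $\zeta$ has integer entries and
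\begin{equation} \label{Interlace}
 \zeta_{t-1} \ge u_t - 1 \ge \zeta_t \quad (1 \le t \le p), \qquad
 \zeta_t \ge u_t \ge \zeta_{t+1} \quad (p < t \le m),
\end{equation}
where $\zeta_{m+1} := -\infty$. This forces $\zeta_m \ge u_m \ge 0$, so $\zeta$ is then a partition. Call the pair $(u, p)$ \emph{active} if $u \prec_p \zeta$ for some $\eta$. Put
\begin{align*}
 d(u, p) &:= e + e' - (q - p) - u_{p+1}, \\
 \zeta^0(u, p) &:= (u_1 - 1, \ldots, u_p - 1,\, u_{p+1},\, u_{p+1},\, u_{p+2}, \ldots, u_m).
\end{align*}

\begin{lemma} \label{Active}
\begin{enumerate}
\item[(i)] $b(\eta[m-p]) = \sum_{u \prec_p \zeta} c^u_{\alpha \alpha'}$ for $0 \le p < m$.

\item[(ii)] $(u, p)$ is active if and only if $d(u, p) \in \bN$ and either $p = 0$ or $u_p > u_{p+1}$. In particular, an active pair has $p \le \ell(u) \le q$.

\item[(iii)] If $(u, p)$ is active, then $u \prec_p \zeta$ for $\zeta = \zeta^0(u, p) + (d(u, p), 0, \ldots, 0)$. If $d(u, p) = 0$, there is no other such $\zeta$.
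\end{enumerate}
\end{lemma}

\begin{proof}
The module $V^* \ot V'$ is the sum over $u \in U$ of $c^u_{\alpha \alpha'}$ copies of the irreducible module with highest weight $w_t = 1 - \gamma - \gamma' - u_{m+1-t}$. Substituting this in Lemma~\ref{Types} with $s = m - p$ gives~(\ref{Interlace}), and hence~(i).

Suppose that $u \prec_p \zeta$. Since $\zeta_p \ge \zeta_{p+1} \ge u_{p+1}$, we have $\zeta \ge \zeta^0(u, p)$ in every entry. If $p > 0$, we also have $u_p - 1 \ge \zeta_p \ge u_{p+1}$. Moreover,
\[
 N - |\zeta^0(u, p)| = N - |u| + p - u_{p+1} = d(u, p).
\]
This proves the necessity in~(ii) and the uniqueness in~(iii). Conversely, if $p = 0$ or $u_p > u_{p+1}$, then $\zeta^0(u, p)$ is a partition satisfying~(\ref{Interlace}). Those inequalities put no upper bound on $\zeta_0$, so we may add $d(u, p)$ to that entry.
\end{proof}

\begin{prop} \label{bvanish}
There exist $\eta \in \Lambda^+$ and $s \ge 1$ with $b(\eta[s]) \ne 0$ if and only if~(\ref{Res}) holds.
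\end{prop}

\begin{proof}
Condition~(\ref{Res}) says that $e + e' - (q - p^*) \in \bN$. An active pair has $p \le p^*$, so its existence implies this. Conversely, by Lemma~\ref{LR}(ii) there is a $u \in U$ of length $p^*$. It has $d(u, p^*) = e + e' - (q - p^*)$, so $(u, p^*)$ is active if~(\ref{Res}) holds.
\end{proof}

\subsection{Exceptional pairs}

\begin{prop} \label{avanish}
The following conditions are equivalent:
\begin{enumerate}
\item[(i)] $(\lambda, \lambda')$ is exceptional, and $a(\eta[s]) = 0$ for all $\eta \in \Lambda^+$ and $s \ge 1$.
\item[(ii)] $q < m$, and one of the conditions (a)--(d) of Theorem~\ref{PQ} holds.
\end{enumerate}
\end{prop}

\begin{proof}
We begin by rewriting~(i). Suppose that $(\lambda, \lambda') = (\mu[j], \nu[i])$ is exceptional. Put $j' := m - i$, so that $j + j' = m - r < m$. Define partitions $\sigma$ and $\sigma'$ by
\[
 \sigma_t := \mu_t - \mu_m, \qquad \sigma'_t := \nu_0 - \nu_{m-t} \qquad (0 \le t \le m).
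\]
They label $L(\mu)$ and $L(\nu)^*$. From~(\ref{bracket}) we get $\gamma = \mu_m$, $\gamma' = -\nu_0$, and
\begin{equation} \label{alphasigma}
 \alpha = (\sigma_0 + 1, \ldots, \sigma_{j-1} + 1,\, \sigma_{j+1}, \ldots, \sigma_m), \qquad e = \sigma_j + \ell - j.
\end{equation}
The same formulas hold with $\alpha, \sigma, j, \ell, e$ all primed. In particular, $\ell \ge j$ and $\ell' \ge j'$.

We have $N = |\sigma| + |\sigma'|$ and $c(\eta) = [L(\mu) \ot L(\nu)^* : L(\eta)^*]$. So $c(\eta) = c^\zeta_{\sigma \sigma'}$ if $\zeta$ is a partition, and $c(\eta) = 0$ otherwise. By Lemma~\ref{Active}(i), the vanishing in~(i) is therefore equivalent to the following two conditions:
\begin{enumerate}
\item[(A)] No pair $(u, p)$ with $p \ne j + j'$ is active.
\item[(B)] $\sum_{u \prec_{j+j'} \zeta} c^u_{\alpha \alpha'} = c^\zeta_{\sigma \sigma'}$ for all partitions $\zeta$ of $N$ with at most $m + 1$ parts.
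\end{enumerate}
These are symmetric in the primed and unprimed data.

\smallskip
\emph{Step 1: (A) and (B) imply that $j = \ell$ and $j' = \ell'$.} Note that $p^* \ge j + j'$. Choose $u \in U$ of length $p^*$. By~(\ref{alphasigma}),
\[
 d(u, p^*) = \sigma_j + \sigma'_{j'} + p^* - j - j' \in \bN,
\]
so $(u, p^*)$ is active, and~(A) gives $p^* = j + j'$. It remains to exclude $q > p^*$.

If $q > p^*$, then $p^* = m - 1$ and $q \ge m$. Since $\ell, \ell' < m$, the numbers $\ell$, $\ell'$, and $p^*$ are all positive. By Lemma~\ref{LR}(ii) we may assume that $u_1 = \alpha_1 + \alpha'_1$. Lemma~\ref{Active}(iii) then gives a $\zeta$ with $u \prec_{p^*} \zeta$ and
\[
 \zeta_0 = (\alpha_1 + \sigma_j) + (\alpha'_1 + \sigma'_{j'}) - 1.
\]
We have $\alpha_1 + \sigma_j \ge \sigma_0 + 1$: if $j \ge 1$ this holds because $\alpha_1 = \sigma_0 + 1$, and if $j = 0$ it holds because $\alpha_1 \ge 1$. The primed inequality holds as well. Hence $\zeta_0 > \sigma_0 + \sigma'_0$, and $c^\zeta_{\sigma \sigma'} = 0$ by Lemma~\ref{LR}(i). This contradicts~(B).

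\smallskip
\emph{Step 2: Reduction.} If $j = \ell$ and $j' = \ell'$, then $q = j + j' < m$, and~(\ref{alphasigma}) gives
\begin{equation} \label{sigma}
 \sigma = (\alpha_1 - 1, \ldots, \alpha_\ell - 1,\, e,\, 0, \ldots, 0), \qquad
 \sigma' = (\alpha'_1 - 1, \ldots, \alpha'_{\ell'} - 1,\, e',\, 0, \ldots, 0).
\end{equation}
Conversely, suppose that~(ii) holds. Then~(\ref{sigma}) defines partitions of sizes $-(m+1)\gamma$ and $-(m+1)\gamma'$, with $\sigma_m = \sigma'_m = 0$. The formulas $\mu_t := \gamma + \sigma_t$ and $\nu_t := -\gamma' - \sigma'_{m-t}$ define elements of $\Lambda^+$ with $\lambda = \mu[\ell]$ and $\lambda' = \nu[m - \ell']$. This pair is exceptional because $q < m$.

Thus in proving either implication we may assume that the pair is exceptional, with $j = \ell$, $j' = \ell'$, and $e, e' \in \bN$. We must show that (A) and (B) then hold exactly in the cases (a)--(d).

\smallskip
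\emph{Step 3: $e = e' = 0$.} An active pair has $p \le \ell(u) \le q$ and $d(u, p) = p - q - u_{p+1} \ge 0$. Hence $p = \ell(u) = q$ and $d(u, p) = 0$, which gives~(A). By Lemma~\ref{Active}(iii), $u \prec_q \zeta$ means that $\ell(u) = q$ and $\zeta$ is $u$ with its first column deleted. Likewise, $\sigma$ and $\sigma'$ are $\alpha$ and $\alpha'$ with their first columns deleted. So~(B) follows from Lemma~\ref{LR}(iii) if $\ell(\zeta) \le q$, and both of its sides vanish if $\ell(\zeta) > q$.

\smallskip
\emph{Step 4: $\ell, \ell' \ge 1$ and $e + e' \ge 1$.} By Lemma~\ref{LR}(ii) there is a $u \in U$ of length $q - 1$. It has $d(u, q-1) = e + e' - 1 \ge 0$, so $(u, q-1)$ is active and~(A) fails.

\smallskip
\emph{Step 5: $\ell = 0 < \ell'$.} Here $q = \ell'$, $U = \{\alpha'\}$, and $\sigma$ is the single row $(e)$. The left side of~(B) is $1$ if
\begin{equation} \label{Strip}
 \zeta_{t-1} \ge \sigma'_{t-1} \ge \zeta_t \quad (1 \le t \le q), \qquad \zeta_t = 0 \quad (t \ge q + 2),
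\end{equation}
and $0$ otherwise. By Pieri's rule, the right side is $1$ if both~(\ref{Strip}) and $\zeta_q \ge e' \ge \zeta_{q+1}$ hold, and $0$ otherwise. If $e' > 0$, then~(B) fails for
\[
 \zeta = (\sigma'_0 + e + e',\, \sigma'_1, \ldots, \sigma'_{q-1},\, 0, \ldots, 0).
\]

So let $e' = 0$. Now~(B) fails exactly when~(\ref{Strip}) has a solution with $\zeta_{q+1} \ge 1$. This requires $\sigma'_{q-1} \ge 1$, that is, $z' = 0$, and it requires $e = |\zeta| - |\sigma'| \ge 2$. Under these two conditions $(\sigma'_0 + e - 2, \sigma'_1, \ldots, \sigma'_{q-1}, 1, 1, 0, \ldots, 0)$ is such a solution. Thus~(B) holds if and only if $z' \ge 1$ or $e \le 1$.

By Lemma~\ref{Active}(ii), (A) fails exactly when $e \ge q - p + \alpha'_{p+1}$ for some $p < q$ such that $p = 0$ or $\alpha'_p > \alpha'_{p+1}$. This threshold decreases as $p$ increases. If $z' \ge 1$, the largest eligible $p$ is $q - z'$, so~(A) holds if and only if $e \le z'$. If $z' = 0$, every threshold is at least $3$, so~(A) holds for $e \le 1$.

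Altogether, (A) and (B) hold if and only if $e' = 0$ and $e \le \max\{1, z'\}$. This is (a) or~(b). By symmetry, the case $\ell' = 0 < \ell$ gives (a) or~(c).

\smallskip
\emph{Step 6: $\ell = \ell' = 0$.} Here $U$ consists of the empty partition, so~(A) holds. The left side of~(B) is $1$ if $\zeta$ has at most two parts, and $0$ otherwise. The right side is $1$ if in addition $\zeta_1 \le \min\{e, e'\}$, and $0$ otherwise. So~(B) holds if and only if $\lfloor (e + e')/2 \rfloor \le \min\{e, e'\}$, which is~(d).
\end{proof}

\section{Proofs} \label{Proofs}

\begin{proof}[Proof of Theorem~\ref{Decomp}]
Suppose first that the pair is not exceptional. If $\lambda$ is not regular integral, then $\cF(\lambda) \simeq M(\lambda)$. If $\lambda'$ is not regular integral, then $\cF(\lambda')$ is injective. In both cases $\cD$ is injective by Proposition~\ref{Hprops}(ii). Otherwise $\lambda = \mu[j]$ and $\lambda' = \nu[i]$ with $i \le j$. Then $\cD$ is injective by Proposition~\ref{Domain}, because $\Phi_s$ is injective for $s \le 0$. By Lemma~\ref{HomExt}(iii), an injective admissible module is determined by its composition multiplicities. So Proposition~\ref{Hprops}(iii) gives~(i).

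Now suppose that the pair is exceptional. By Proposition~\ref{Domain}, $\cD \simeq Q \oplus \Phi_r \oplus \Phi_{r-1}$ with $Q$ injective. By~(\ref{Iseq}), $\Phi_r \oplus \Phi_{r-1}$ has the same composition factors as $\bigoplus_\eta c(\eta)\, I(\eta[r])$. Proposition~\ref{Hprops}(iii) and Lemma~\ref{HomExt}(iii) therefore give
\[
 Q \oplus \bigoplus_\eta c(\eta)\, I(\eta[r]) \simeq \bigoplus_\kappa b(\kappa)\, I(\kappa).
\]
Hence $I(\kappa)$ has multiplicity $a(\kappa)$ in $Q$, which proves~(ii). The last assertion holds because $\Phi_r$ is non-zero and, by~(\ref{Iseq}), not injective.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Order}]
For an admissible module $X$, let $X^{\langle k \rangle}$ be the largest submodule on which all eigenvalues of $\cE$ lie in $\lambda_0 - \lambda'_0 - k + \bN$. This construction is functorial, so it commutes with direct sums.

We claim that $\cD^{\langle k \rangle} = \cD^k$. The inclusion $\supseteq$ follows from~(\ref{Euler}). If $T$ has order $k' > k$, then applying suitable elements of $\dc$ to $T$ produces an operator with a non-zero constant coefficient term of order $k'$. So the submodule generated by $T$ has the eigenvalue $\lambda_0 - \lambda'_0 - k'$, and $T \notin \cD^{\langle k \rangle}$.

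The eigenvalues of $\cE$ on $\cF(\kappa)$ lie in $\lambda_0 - \lambda'_0 - \ord(\kappa) + \bN$, and the least of them occurs in the socle. For the $\kappa$ that occur in $\cD$, $\ord(\kappa)$ is an integer. So $\cF(\kappa)^{\langle k \rangle}$ is $\cF(\kappa)$ if $k \ge \ord(\kappa)$, and zero otherwise. By~(\ref{Iseq}), $I(\eta[s])^{\langle k \rangle}$ is all of $I(\eta[s])$ if $k \ge \ord(\eta[s-1])$. For smaller $k$ it maps to zero in $\cF(\eta[s-1])$, so it equals $\cF(\eta[s])^{\langle k \rangle}$. This proves~(i).

By~(i), (\ref{Symb}) is a direct sum of short exact sequences, one for each indecomposable summand of $\cD$. The summands $I(\eta[s])$ with $s \ge 1$ and $\ord(\eta[s-1]) = k$ contribute the non-split sequence~(\ref{Iseq}). All the others contribute sequences with a zero end term. This proves~(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{PQ}]
By Corollary~\ref{Order}(ii), a projective quantization exists if and only if $a(\eta[s]) = 0$ for all $\eta \in \Lambda^+$ and $s \ge 1$. When one exists, $\bigoplus_k \cS^k \simeq \cD$, and the splittings of~(\ref{Symb}) form an affine space over $\bigoplus_{k' < k} \Hom_\da(\cS^k, \cS^{k'})$.

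Suppose that~(\ref{Res}) fails. By Proposition~\ref{bvanish}, $b(\eta[s]) = 0$ for all $\eta$ and all $s \ge 1$. The pair is then not exceptional, since otherwise $b(\eta[r]) \ge c(\eta) > 0$ for some $\eta$. So a quantization exists, and no $\cF(\eta[s])$ with $s \ge 1$ is a summand of the symbols. By Lemma~\ref{HomExt}(i) there are no non-zero maps between symbols of different orders. Hence the quantization is unique.

Suppose that~(\ref{Res}) holds, so that some $b(\eta[s])$ with $s \ge 1$ is non-zero. If the pair is not exceptional, then $a = b$ and there is no quantization. Therefore, by Proposition~\ref{avanish}, a quantization exists exactly in the cases listed in~(ii). In these cases the pair is exceptional, and for any $\eta$ with $c(\eta) \ne 0$ both $\cF(\eta[r-1])$ and $\cF(\eta[r])$ are summands of the symbols. The first has the higher order, and it maps non-trivially to the second by Lemma~\ref{HomExt}(i). So there is a continuous family of quantizations. Thus $\cD$ is resonant whenever~(\ref{Res}) holds.
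\end{proof}

\begin{proof}[Proof of Theorem~\ref{Multi}]
Put
\[
 Y_n := \cF(\lambda^1) \ot \cF(\lambda^2) \ot \cdots \ot \cF(\lambda^n), \qquad
 Y'_n := M(\lambda^1) \ot \cF(\lambda^2) \ot \cdots \ot \cF(\lambda^n).
\]
For $\kappa \in \Lambda$, define
\[
 \varepsilon_n(\kappa) := \dim \Hom_\da(Y_n, \cF(\kappa)) - \dim \Hom_\da(Y'_n, \cF(\kappa)).
\]
Both dimensions are finite by~(\ref{Frob}). By Lemma~\ref{Free}, $\dim \Hom_\da(Y'_n, \cF(\lambda'))$ is the first term in the theorem. So we must show that $\varepsilon_n(\lambda') = \varepsilon$. For $n = 1$ this is Lemma~\ref{HomExt}(i).

Let $n > 1$, and put $\cD := \cD(\lambda^n, \lambda')$. By~(\ref{Adj}) and Lemma~\ref{HisD},
\[
 \varepsilon_n(\lambda') = \dim \Hom_\da(Y_{n-1}, \cD) - \dim \Hom_\da(Y'_{n-1}, \cD).
\]
Each of these finite dimensions is the sum of the contributions of the summands in Theorem~\ref{Decomp}, because each infinitesimal character belongs to only finitely many summands. The modules $Y_{n-1}$ and $Y'_{n-1}$ have the same composition multiplicities, since $\cF(\lambda^1)$ and $M(\lambda^1)$ do. As $\dim \Hom_\da(X, I(\kappa)) = [X : L(\kappa)]$, the contributions of each $I(\kappa)$ cancel.

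If $(\lambda^n, \lambda')$ is not exceptional, we get $\varepsilon_n(\lambda') = 0$, and in this case $\varepsilon = 0$ too. Otherwise $\lambda^n = \mu^n[j_n]$ and $\lambda' = \nu[i]$ with $r = i - j_n \ge 1$, and
\[
 \varepsilon_n(\lambda') = \sum_{\eta \in \Lambda^+} \bigl[ L(\eta) \ot L(\mu^n) : L(\nu) \bigr]
 \bigl( \varepsilon_{n-1}(\eta[r]) + \varepsilon_{n-1}(\eta[r-1]) \bigr).
\]
By induction this vanishes unless $\lambda^1, \ldots, \lambda^{n-1}$ are also regular integral. If they are, put $h := i - j_1 - \cdots - j_n - 1$. The last factor is then
\[
 \left( \binom{n-2}{h} + \binom{n-2}{h-1} \right) \bigl[ L(\mu^1) \ot \cdots \ot L(\mu^{n-1}) : L(\eta) \bigr].
\]
Pascal's rule and summation over $\eta$ give $\varepsilon_n(\lambda') = \varepsilon$.
\end{proof}

\end{document}
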